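# Superhedging under model uncertainty without time consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the quasi-sure superhedging duality for continuous prices without assuming that the family of models is stable under conditioning or pasting. For σ-compact families, and a class of claims containing all semicontinuous ones, there is an optimal Borel strategy. The price is the classical price under one least favourable mixture of models. This settles a question of Denis and Martini: the formula they asked about holds for Borel predictable strategies and fails for their original strategy class. If medial limits exist, the duality extends to all analytic families and all upper semianalytic claims. This extension follows from a minimax theorem for expected shortfall, which we show is equivalent to the existence of a medial limit.

## 1. Introduction

### Setting

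Let $\Omega=\{\omega\in C([0,T];\mathbb R^d):\omega_0=0\}$, with coordinate process $B$, raw filtration $\mathbb F=(\mathcal F_t)$ and universally completed filtration $\mathbb F^*$. The space $\mathfrak P(\Omega)$ of laws carries the weak topology. Let $\mathbf M$ be the set of laws under which $B$ is a local martingale.

A law $P$ is *viable* if $P\ll Q$ for some $Q\in\mathbf M$. This covers all laws without arbitrage of the first kind (see Section 2). A *family* is a nonempty analytic set $\mathbf P$ of viable laws. A Borel set is *polar* if it is null for every $P\in\mathbf P$. Put

$$\operatorname{Mix}\mathbf P=\Big\{\int P\,m(dP): m\text{ a Borel probability on }\mathfrak P(\Omega),\ m(\mathbf P)=1\Big\},$$
$$\mathbf D=\{\nu:\ 0\le\nu\le Q\text{ for some }Q\in\mathbf M,\ \nu\text{ charges no polar set}\},\qquad \mathbf Q=\mathbf M\cap\mathbf D.$$

A *strategy* is an $\mathbb F^*$-predictable process. It is *Borel* if it is $\mathbb F$-predictable. For $x\ge0$, let $\mathcal A_x(\mathbf P)$ be the set of strategies $H$ that, under every $P\in\mathbf P$, are $B$-integrable and satisfy $X^{x,H}:=x+H\cdot B\ge0$. For a universally measurable claim $f:\Omega\to[0,\infty)$, set

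$$\pi_{\mathbf P}(f)=\inf\{x\ge0:\ \exists H\in\mathcal A_x(\mathbf P),\ X_T^{x,H}\ge f\ \ P\text{-a.s. for all }P\in\mathbf P\}.$$

We write $\pi_R$ and $\mathcal A_x(R)$ when $\mathbf P=\{R\}$. We say that **duality holds** for $(\mathbf P,f)$ if the following three statements are true.

- $\displaystyle \pi_{\mathbf P}(f)=\max_{R\in\operatorname{Mix}\mathbf P}\pi_R(f)=\sup_{\nu\in\mathbf D}\int f\,d\nu$.
- If every $P\in\mathbf P$ is equivalent to an element of $\mathbf M$, then also $\displaystyle\pi_{\mathbf P}(f)=\sup_{Q\in\mathbf Q}E_Qf$.
- The infimum defining $\pi_{\mathbf P}(f)$ is attained when it is finite.

### Previous results

Denis and Martini [9] take $d=1$ and an arbitrary nonempty set $\mathbf P_0$ of martingale laws with $d\langle B\rangle\le d\bar\mu$, where $\bar\mu$ is a finite atomless measure. This is their hypothesis $H(\bar\mu)$. They define a capacity by $c(g)=\sup_{P\in\mathbf P_0}\|g\|_{L^2(P)}$ on $C_b(\Omega)$, and let $\mathcal L$ be the completion of $C_b(\Omega)$. Their strategy space $\mathcal H$ is a completion of the elementary integrands with continuous coefficients, and $\Lambda$ is the corresponding superhedging price.

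Their Theorem 3.1 uses a Hölder condition on $\bar\mu$ and a lower bound on $d\langle B\rangle$. It gives $\Lambda(f)=\sup_{Q\in\mathbf P''}E_Qf$ for $f$ in a class $\Gamma\subset C_b(\Omega)$, with an unidentified set $\mathbf P''$. They ask whether one can take for $\mathbf P''$ the set $\mathbf P'$ of martingale laws that charge no set of capacity zero. They leave the general characterization open.

Later work obtained optimal strategies and measurable claims [22, 18, 21]. The strongest quasi-sure dualities that I know are those of Nutz [20, Theorem 3.2] and Biagini, Bouchard, Kardaras and Nutz [4, Theorem 5.1]. They cover upper semianalytic claims. Both use dynamic programming and require the models to form an analytic system that is **stable under conditioning and pasting**. General families, such as those defined by constraints on marginal laws, do not have this property. These results therefore do not answer the question in [9].

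The pathwise dualities [2, 3, 7] concern hedging on a prescribed set of paths, rather than under a prescribed family of laws. In discrete time, Nutz [19] treats arbitrary families of martingale laws using medial limits, with abstract linear functionals as dual objects. Blanchard and Carassus [6] reduce the discrete-time price to a single prior for stable families.

### New results

No convexity, domination or stability is assumed below.

**Theorem 1.** *Let $\mathbf P$ be a σ-compact family. Let $f\ge0$ be such that $\{f>a\}$ is an $F_\sigma$ set for every $a\ge0$. Then duality holds. If the price is finite, there is an optimal Borel strategy, and it is admissible and superhedges under every $Q\in\mathbf Q$ as well.*

This covers every nonnegative claim of the first Baire class, with no growth condition.

**Corollary 2.** *In the setting of Denis and Martini, assume only $H(\bar\mu)$. For every $f\in\mathcal L$ bounded below,*
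$$\sup_{Q\in\mathbf P'}E_Qf=\min\{x:\ \exists H,\ x+(H\cdot B)_T\ge f\ \ Q\text{-a.s. for all }Q\in\mathbf P'\}.$$
*Here $H$ ranges over Borel strategies whose gains are bounded below by a constant under all $Q\in\mathbf P'$, and $\min\emptyset=\infty$.*

A *medial limit* is a linear functional $\operatorname{med}$ on $\ell^\infty$ that lies between $\liminf$ and $\limsup$, is universally measurable on $[0,1]^{\mathbb N}$, and satisfies
$$\int\operatorname{med}_n\theta_n\,\lambda(d\theta)=\operatorname{med}_n\int\theta_n\,\lambda(d\theta)$$
for every Borel probability $\lambda$ on $[0,1]^{\mathbb N}$. Medial limits are due to Mokobodzki. They exist under the continuum hypothesis or Martin's axiom [17], [12, 538S]. Their nonexistence is consistent with ZFC [16].

For bounded $f$, define
$$s(f,x)=\sup_{R\in\operatorname{Mix}\mathbf P}\ \inf_{H\in\mathcal A_x(R)}E_R(f-X_T^{x,H})^+.$$

**Theorem 3.** *The following are equivalent in ZFC.*

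*(i) A medial limit exists.*

*(ii) For all $d$ and $T$, every family $\mathbf P$, every bounded upper semianalytic $f\ge0$ and every $x\ge0$,*
$$\min_{H\in\mathcal A_x(\mathbf P)}\ \sup_{P\in\mathbf P}E_P(f-X^{x,H}_T)^+=s(f,x),$$
*with the minimum attained.*

*If they hold, then duality holds for every family and every upper semianalytic $f\ge0$.*

In particular, (ii) is independent of ZFC. The last result shows that Corollary 2 needs its larger strategy class, and that $F_\sigma$ cannot be replaced by $G_\delta$ in Theorem 1.

**Theorem 4.** *There are compact families of one-dimensional martingale laws, with $dt\le d\langle B\rangle\le2\,dt$, having the following properties.*

*(a) For one family and a bounded Lipschitz cylindrical claim $f\in\Gamma$, we have $\Lambda(f)>\sup_{Q\in\mathbf P'}E_Qf$. Thus no subset of $\mathbf P'$ can serve as $\mathbf P''$ in [9, Theorem 3.1].*

*(b) For another family and a $G_\delta$ set $G$, we have $\sup_{Q\in\mathbf Q}Q(G)=1/2$, but no admissible Borel strategy superhedges $1_G$ from capital less than $1$.*

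Theorem 1, Corollary 2 and Theorem 4 use no extra axiom. Under (i), Theorem 3 removes the stability hypotheses of [4, 20] for nonnegative claims on the continuous canonical process. I do not know whether this last consequence can be proved in ZFC alone. Jumps, which [20] allows, are not treated.

The proofs replace dynamic programming by a minimax argument over processes that are supermartingales under *all* laws in $\mathbf M$. Taking lower limits of wealth processes is an idea from [24, 3]. Combining medial limits with capacitability goes back to Mokobodzki's work on separating sets of measures [23]; see [1, 19] for medial limits in hedging.

## 2. Results used

Besides standard stochastic calculus and descriptive set theory [15], we use four published results.

**(R1) Classical superhedging** [10], [8, Theorem 5.7]. For $Q_0\in\mathbf M$ and $f\ge0$,
$$\pi_{Q_0}(f)=\sup\{E_Qf:Q\in\mathbf M,\ Q\sim Q_0\}.$$

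**(R2) Nondominated optional decomposition** [20, Theorem 2.4]. Let $B$ be continuous and adapted to an arbitrary filtration $\mathbb G$. Consider a nonempty set of local martingale measures that contains all local martingale measures equivalent to one of its members. Let $Y$ be $\mathbb G$-adapted, càdlàg, and a supermartingale under each member. Then there is one $\mathbb G$-predictable $H$ such that, under each member, $H$ is $B$-integrable and $Y-H\cdot B$ is nonincreasing.

**(R3) Minimax** [11]. Let $F(z,m)$ be real-valued and convex in $z$ on a convex set. Suppose it is concave and upper semicontinuous (u.s.c.) in $m$ on a compact convex set. Then $\inf_z\max_mF=\max_m\inf_zF$.

**(R4) Blackwell's theorem** [5]. There is no Borel function $F$ on $\{0,1\}^{\mathbb N}$ such that $F(\xi)=\ell$ a.s. whenever a sequence $\xi$ of $0$–$1$ random variables converges in probability to a constant $\ell$.

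The set $\mathbf M$ is defined by countably many equations $E_Qg=0$ with $g$ bounded and Borel. They say that $B$, stopped when $|B|$ reaches $n$, is a martingale. Hence $\mathbf M$ is Borel and closed under mixtures.

If $P$ admits no arbitrage of the first kind, there is a strictly positive local martingale $L$, with $L_0=1$, such that $LB$ is a local martingale [14]. Choose localizing times with $P(\tau_n=T)\to1$. The law $Q_n$ of $B^{\tau_n}$ under $L_{\tau_n}\cdot P$ lies in $\mathbf M$, and $P\ll\sum2^{-n}Q_n$. So $P$ is viable, as claimed above.

## 3. The main lemmas

A strategy is *elementary* if it is a finite sum $\sum h_i1_{(t_i,t_{i+1}]}$ with deterministic times and bounded, continuous, $\mathcal F_{t_i}$-measurable $h_i$. Its gain is a continuous map $\Omega\to C[0,T]$.

**Lemma 5 (mixtures).** *Let $R=\int P\,m(dP)\in\operatorname{Mix}\mathbf P$.*

*(a) $R$ is viable. If every $P\in\mathbf P$ is equivalent to an element of $\mathbf M$, so is $R$.*

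*(b) If $H$ is integrable under every $P\in\mathbf P$, it is integrable under $R$. A Borel version of $H\cdot B$ under $R$ is also a version under $m$-a.e. $P$. It is a uniform limit, in $R$-probability, of elementary gains.*

*Proof.* (a) The relations $P\ll Q$ and $P\sim Q$ are Borel, by the $\varepsilon$–$\delta$ criterion on a countable generating algebra. The Jankov–von Neumann theorem gives a universally measurable choice of $Q_P\in\mathbf M$ with $P\ll Q_P$, respectively $P\sim Q_P$. Then $\int Q_P\,m(dP)\in\mathbf M$ has the required property.

(b) Replace $H$ by an $R$-indistinguishable Borel strategy. This changes nothing under $m$-a.e. $P$. Using the pathwise quadratic variation [13], put $A_t=\int_0^tH^\top d\langle B\rangle H$.

Under a viable law $P$, the strategy $H$ is integrable if and only if $A_T<\infty$ a.s. Necessity is standard. For sufficiency, take $Q\in\mathbf M$ with $P\ll Q$ and let $\sigma_n=\inf\{t:A_t\ge n\}\wedge T$. Left continuity gives $A_{\sigma_n}\le n$. So $H1_{[0,\sigma_n]}$ is integrable under $Q$, hence under $P$, and $\sigma_n=T$ eventually $P$-a.s. Since the criterion is pathwise, $H$ is integrable under $R$.

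The other two assertions are clear for elementary $H$. They pass from $H^n$ to $H$ whenever $H^n\cdot B\to H\cdot B$ uniformly in probability under $R$ and under $m$-a.e. $P$. Indeed, a subsequence converges $R$-a.s., hence $P$-a.s. for $m$-a.e. $P$. Dominated convergence for stochastic integrals and the monotone class theorem now give the assertions for bounded Borel strategies. Taking $H^n=H1_{\{|H|\le n\}}$ gives the general case. ∎

Consequently $\mathcal A_x(\mathbf P)\subset\mathcal A_x(R)$, and for $H\in\mathcal A_x(\mathbf P)$,
$$E_R(f-X^{x,H}_T)^+\le\sup_{P\in\mathbf P}E_P(f-X^{x,H}_T)^+. \tag{1}$$
In particular, $\pi_R(f)\le\pi_{\mathbf P}(f)$.

Let $\mathbb T=(\mathbb Q\cap[0,T])\cup\{T\}$. Let $\mathcal S_x$ be the set of $\mathbb F$-adapted, $[0,\infty]$-valued processes $(Z_t)_{t\in\mathbb T}$ with $Z_0\le x$ that are supermartingales under every $Q\in\mathbf M$. Define $\mathcal S_x^*$ in the same way using $\mathbb F^*$, and put
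$$\mathcal C_x=\{Z\in\mathcal S_x:Z_T\in C_b(\Omega)\}.$$
These sets are convex. By Fatou's lemma,
$$Z^n\in\mathcal S_{x_n},\quad x_n\to x\quad\Longrightarrow\quad\liminf_nZ^n\in\mathcal S_x, \tag{2}$$
and likewise for $\mathcal S^*$.

**Lemma 6 (from supermartingales to strategies).** *For $Z\in\mathcal S_x^*$ there is a strategy $H$ such that, under every viable law, $H$ is integrable, $X^{x,H}\ge0$ and $X_T^{x,H}\ge Z_T$. If $Z\in\mathcal S_x$, then $H$ can be taken Borel.*

*Proof.* We follow the regularization argument in [20]. We treat $\mathcal S_x$; for $\mathcal S_x^*$, replace $\mathbb F$ by $\mathbb F^*$.

Let $\mathcal N$ consist of the sets in $\mathcal F_T$ that are null for all $Q\in\mathbf M$. Put $\mathcal G_t=\bigcap_{u>t}\sigma(\mathcal F_{u\wedge T}\cup\mathcal N)$. Let $N$ be the set where $Z$ is unbounded on $\mathbb T$ or upcrosses some rational interval infinitely often. Doob's inequalities give $N\in\mathcal N$. Off $N$, define $Y_t=Z_{t+}$ for $t<T$ and $Y_T=Z_T$. On $N$, put $Y=0$. Then $Y$ is a nonnegative càdlàg $\mathbb G$-supermartingale under every $Q\in\mathbf M$.

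Moreover, $Y_0\le x$ $Q$-a.s. Otherwise $Q'=Q(\,\cdot\mid Y_0>x)$ belongs to $\mathbf M$, and Fatou's lemma gives the contradiction
$$x<E_{Q'}Y_0\le\liminf_{t\downarrow0}E_{Q'}Z_t\le x.$$

Apply (R2) to $\mathbf M$. We obtain $H$ with $x+H\cdot B\ge Y$ under every $Q\in\mathbf M$, hence under every viable law.

On $\Omega\times(0,T]$, the $\mathbb G$-predictable σ-field is generated by the sets $A\times(u,t]$ with $A\in\sigma(\mathcal F_u\cup\mathcal N)$. By the monotone class theorem, $H$ agrees with an $\mathbb F$-predictable process outside one set in $\mathcal N$. ∎

The next lemma turns a hedge in one model into a hedge that is nonnegative on every path and continuous in the path. Stopping gives nonnegativity, and averaging over the stopping level restores continuity.

**Lemma 7 (smoothing).** *Let $R$ be viable, $H\in\mathcal A_x(R)$ and $x'>x$. For bounded universally measurable $f\ge0$,*
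$$\inf_{Z\in\mathcal C_{x'}}E_R(f-Z_T)^+\le E_R(f-X_T^{x,H})^+.$$

*Proof.* Write $X=X^{x,H}$. Choose $k\ge x$ with $f\le k$, put $\varepsilon=(x'-x)/2$, and fix $\eta>0$. By Lemma 5(b), there is a process $V$, equal to $x$ plus an elementary gain, with $R(\|V-X\|_\infty\ge\varepsilon)\le\eta$. Define
$$\tau_a=\inf\{t:\max(-V_t,V_t-k)\ge a\}\wedge T,\qquad Z_t=2\varepsilon+\frac1\varepsilon\int_\varepsilon^{2\varepsilon}V_{t\wedge\tau_a}\,da.$$
Each $\tau_a$ is an $\mathbb F$-stopping time. The stopped process $V^{\tau_a}$ takes values in $[-a,k+a]$ and is a martingale under every $Q\in\mathbf M$. Thus $Z$ is bounded and belongs to $\mathcal S_{x'}$.

Let $\omega_n\to\omega$, so that $\delta_n=\|V(\omega_n)-V(\omega)\|_\infty\to0$. Then
$$\tau_{a-\delta_n}(\omega)\le\tau_a(\omega_n)\le\tau_{a+\delta_n}(\omega).$$
The monotone function $a\mapsto\tau_a(\omega)$ has at most countably many discontinuities. Hence $V_{\tau_a}(\omega_n)\to V_{\tau_a}(\omega)$ for a.e. $a$. By bounded convergence, $Z_T$ is continuous.

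On $\{\|V-X\|_\infty<\varepsilon\}$ we have $V>-\varepsilon$, so $V_{\tau_a}$ equals $k+a$ or $V_T$. On this event $Z_T\ge k\wedge X_T$. Therefore $E_R(f-Z_T)^+\le E_R(f-X_T)^++k\eta$. ∎

**Lemma 8 (compact minimax).** *Let $f\ge0$ be bounded and universally measurable, and let $K\subset\mathbf P$ be nonempty and compact. Let $u:K\times\Omega\to[0,\infty)$ be u.s.c. with $u(P,\omega)\le f(\omega)$. For $x'>x$,*
$$\inf_{Z\in\mathcal C_{x'}}\ \sup_{P\in K}E_P(u(P,\cdot)-Z_T)^+\le s(f,x).$$

*Proof.* For $Z\in\mathcal C_{x'}$ and $m\in\mathfrak P(K)$, put
$$F(Z,m)=\int E_P(u(P,\cdot)-Z_T)^+\,m(dP).$$
The function $(u-Z_T)^+$ is bounded and u.s.c., and $P\mapsto\delta_P\otimes P$ is weakly continuous. So $F$ is affine and u.s.c. in $m$. It is convex in $Z$.

With $R=\int P\,m(dP)$, we have $F(Z,m)\le E_R(f-Z_T)^+$. Lemmas 5(a) and 7 give $\inf_ZF(Z,m)\le s(f,x)$. Now apply (R3). ∎

**Lemma 9 (verification).** *Put $x^*=\sup_{R\in\operatorname{Mix}\mathbf P}\pi_R(f)$. Suppose that $x^*=\infty$, or that some $Z\in\mathcal S^*_{x^*}$ satisfies $Z_T\ge f$ $P$-a.s. for all $P\in\mathbf P$. Then duality holds. In the second case, the strategy from Lemma 6 is optimal and also superhedges under every $Q\in\mathbf Q$.*

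*Proof.* Choose mixtures $R_n$ with $\pi_{R_n}(f)\to x^*$. The mixture $\sum2^{-n}R_n$ dominates every $R_n$, so it attains $x^*$. By (1), $x^*\le\pi_{\mathbf P}(f)$.

Given a mixture $R$, choose $Q_0\in\mathbf M$ with $R\ll Q_0$, and put $A=\{dR/dQ_0>0\}$. By (R1),
$$\pi_R(f)\le\pi_{Q_0}(f1_A)=\sup_{Q\in\mathbf M,\ Q\sim Q_0}\int_Af\,dQ.$$
Each $Q|_A$ is absolutely continuous with respect to $R$, so it lies in $\mathbf D$. Thus $x^*\le\sup_{\mathbf D}\int f\,d\nu$. If every $P\in\mathbf P$ is equivalent to an element of $\mathbf M$, we may take $Q_0\sim R$. Then
$$x^*=\sup\{E_Qf:\ Q\in\mathbf M,\ Q\sim R\text{ for some }R\in\operatorname{Mix}\mathbf P\}\le\sup_{Q\in\mathbf Q}E_Qf. \tag{3}$$
This settles the case $x^*=\infty$.

In the other case, Lemma 6 gives a superhedge from capital $x^*$. The set $\{Z_T<f\}$ is universally measurable, and all its compact subsets are polar. By inner regularity, it is null for every $\nu\in\mathbf D$. If $\nu\in\mathbf D$ and $\nu\le Q\in\mathbf M$, then $\int f\,d\nu\le E_QZ_T\le x^*$. Since $\mathbf Q\subset\mathbf D$, all assertions follow. ∎

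## 4. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** By Lemma 9 we may assume $x^*<\infty$. Choose nonempty compact sets $K_n\uparrow\mathbf P$. For each positive rational $q$, write $\{f>q\}$ as a countable union of closed sets. Enumerate the resulting pairs as $(q_i,F_i)$. The functions $f_n=\max_{i\le n}q_i1_{F_i}$ are bounded and u.s.c., and they increase to $f$.

By the definition of $x^*$, we have $s(f_n,x^*+1/n)=0$. Lemma 8 gives $Z^n\in\mathcal C_{x^*+2/n}$ with
$$\sup_{P\in K_n}E_P(f_n-Z_T^n)^+\le2^{-n}.$$
For each $P\in\mathbf P$, the series $\sum_n(f_n-Z^n_T)^+$ therefore converges $P$-a.s. So $Z=\liminf_nZ^n$ satisfies $Z_T\ge f$ $P$-a.s. By (2), $Z\in\mathcal S_{x^*}$. Apply Lemmas 6 and 9. ∎

**Proof of Corollary 2.** Adding a constant, assume $f\ge0$. The weak closure $\mathbf P$ of $\mathbf P_0$ is compact [9, Appendix]. Under each $P\in\mathbf P_0$, the process $B$ is a martingale and $B_t^2-\bar\mu([0,t])$ is a supermartingale. Fourth moments are uniformly bounded, so both properties pass to $\mathbf P$ and to its mixtures. By uniqueness of the Doob–Meyer decomposition, $\langle B\rangle_T\le\bar\mu([0,T])$ under every mixture. Hence every $Q\in\mathbf M$ equivalent to a mixture is a true martingale law.

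Next, a compact set $C$ has capacity zero if and only if it is $\mathbf P$-polar. Indeed, the extension of $c$ in [9, Appendix] gives $c(g)^2\ge E_Pg^2\ge P(C)$ for every $P\in\mathbf P$ and every lower semicontinuous $g\ge1_C$. Conversely, if $C$ is polar, choose bounded continuous $g_n\downarrow1_C$. Dini's theorem on $\mathbf P$ gives $c(g_n)\to0$.

By inner regularity, $\mathbf P'$ is therefore the set of true martingale laws in $\mathbf Q$. It contains all the laws in the middle term of (3).

By [9, Theorem 2.1], $f$ is continuous on each of a sequence of closed sets $F_n$ with $c(F_n^c)\to0$. Set $f=0$ outside $\bigcup F_n$. This changes $f$ only on a set of capacity zero, and makes $\{f>a\}$ an $F_\sigma$ set for each $a\ge0$.

Theorem 1 and (3) now give $\sup_{\mathbf P'}E_Qf=x^*$. If $x^*<\infty$, they also give a Borel superhedge from $x^*$ under every $Q\in\mathbf P'$. No smaller capital suffices, because gains bounded below are $Q$-supermartingales. ∎

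## 5. Theorem 3: consequences of a medial limit

Assume (i). Fix a family $\mathbf P$, an upper semianalytic $f$ with $0\le f\le k$, and $x'>x\ge0$. For upper semianalytic $u:\mathfrak P(\Omega)\times\Omega\to[0,k]$, define
$$J(u,Z)=\sup_{P\in\mathfrak P(\Omega)}E_P(u(P,\cdot)-Z_T)^+,\qquad\Phi(u)=\inf_{Z\in\mathcal S^*_{x'}}J(u,Z).$$
Including $P$ as a variable lets us approximate the family and the claim together.

**Step 1: continuity from below.** Suppose $u_n\uparrow u$, $Z^n\in\mathcal S^*_{y_n}$ and $y_n\to y$. Put $Z_t=\operatorname{med}_n(Z_t^n\wedge k)$. This variable is $\mathcal F_t^*$-measurable. Since $\operatorname{med}$ is positive and commutes with expectations, $Z\in\mathcal S_y^*$. Also
$$(u-Z_T)^+=\big(\operatorname{med}_n(u_n-Z_T^n\wedge k)\big)^+\le\operatorname{med}_n(u_n-Z^n_T)^+.$$
Integrating gives
$$J(u,Z)\le\limsup_nJ(u_n,Z^n). \tag{4}$$
Taking $y_n=x'$ and nearly optimal $Z^n$ shows that $\Phi(u_n)\uparrow\Phi(u)$.

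**Step 2: capacitability.** Let $\bar u(P,\omega)=1_{\mathbf P}(P)f(\omega)$. We show that $\Phi(\bar u)\le s(f,x)$ by adapting the usual proof of Choquet's theorem.

The set $\{(P,\omega,y):P\in\mathbf P,\ 0\le y\le f(\omega)\}$ is nonempty and analytic. It is therefore the image of a continuous map $\varphi$ on $\mathbb N^{\mathbb N}$. For closed $S\subset\mathbb N^{\mathbb N}$, put
$$u_S(P,\omega)=\sup\{y:(P,\omega,y)\in\varphi(S)\},\qquad\sup\emptyset=0.$$
These functions are upper semianalytic, and $u_{\mathbb N^{\mathbb N}}=\bar u$.

Suppose $\Phi(\bar u)>r>s(f,x)$. By Step 1, we can choose integers $n_1,n_2,\dots$ successively so that
$$\Phi(u_{S_j})>r,\qquad S_j=\{\alpha:\alpha_i\le n_i\text{ for }i\le j\}.$$
The set $S=\bigcap_jS_j$ is compact. A diagonal argument gives:

$(*)$ Every sequence $\alpha^j\in S_j$ has a subsequence converging to a point of $S$.

The function $u_S$ is u.s.c., and the projection $K\subset\mathbf P$ of $\varphi(S)$ is compact. Lemma 8 gives $Z\in\mathcal C_{x'}$ with $J(u_S,Z)<r$.

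On the other hand, for each $j$ there is $P_j$ with $E_{P_j}(u_{S_j}(P_j,\cdot)-Z_T)^+>r$. Since $r>0$, the law $P_j$ lies in the projection of $\varphi(S_j)$. By $(*)$, a subsequence of $(P_j)$ converges to some $P\in K$.

Let $w_i$ be the u.s.c. envelope of $u_{S_i}$. We claim that $w_i\downarrow u_S$. Clearly $w_i\ge u_S$. If $\lim_iw_i(P',\omega)>a>0$, there are $\alpha^i\in S_i$ with $\varphi(\alpha^i)=(P^i,\omega^i,y^i)$, where $(P^i,\omega^i)\to(P',\omega)$ and $y^i>a$. Then $(*)$ gives $u_S(P',\omega)\ge a$, proving the claim.

For $j\ge i$ we have $u_{S_j}\le w_i$. The portmanteau theorem, applied to $\delta_{P_j}\otimes P_j$, yields
$$r\le E_P(w_i(P,\cdot)-Z_T)^+.$$
Letting $i\to\infty$ contradicts $J(u_S,Z)<r$.

**Step 3: conclusion.** Apply Step 2 with $x'=x+1/n$, and use (4) with $u_n=\bar u$. We obtain $Z\in\mathcal S_x^*$ with
$$\sup_{P\in\mathbf P}E_P(f-Z_T)^+\le s(f,x). \tag{5}$$
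Lemma 6 and (1) now give (ii).

Finally, let $f\ge0$ be any upper semianalytic claim with $x^*<\infty$. Since $s(f\wedge n,x^*+1/n)=0$, (5) gives $Z^n\in\mathcal S^*_{x^*+1/n}$ with $Z_T^n\ge f\wedge n$ under every $P\in\mathbf P$. Duality follows from (2) and Lemma 9. ∎

The implication (ii) ⇒ (i) is proved in Section 7.

## 6. Proof of Theorem 4(a)

Let $T=2$ and let $W$ be a Brownian motion. Define $P_n$ as the law of $B^n=\int\sigma\,dW$, with $\sigma$ chosen as follows.

- On $[0,1]$, $\sigma^2=1+1/n$.
- On $(1,2]$, $\sigma^2=v$. Here $v=2$ if $\sin(nB^n_1)>0$ and an independent event of probability $1/n$ occurs. Otherwise $v=1$.

Let $P_\infty$ be Wiener measure. Since $B^n\to W$ uniformly in probability, the family $\mathbf P_0=\{P_n:1\le n\le\infty\}$ is compact. Take
$$f=1\wedge|B_2-B_1|,\qquad a_v=E(1\wedge\sqrt v\,|W_1|),\qquad A_n=\{\sin(nB_1)>0\}.$$
Then $a_1<a_2$, and $f\in\Gamma$ by [9, Lemma 5.4].

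*The dual value.* Let $Q\in\mathbf P'$. By the proof of Corollary 2, $Q\ll P_\infty+\sum2^{-n}P_n$. The index $n$ can be read from the quadratic variation at time $0+$, and $v$ at time $1+$. By Lévy's theorem, under $Q$ the variable $B_1$ is centred Gaussian given $n$, and $B_2-B_1$ is $N(0,v)$ given $v$. The event $v=2$ requires $n<\infty$ and $A_n$. Hence $Q(v=2)\le1/2$, and
$$E_Qf\le(a_1+a_2)/2.$$

*The price.* Suppose $y+\int_0^2h\,dB\ge f$ quasi-surely, with $h\in\mathcal H$. Then $U=y+\int_0^1h\,dB$ belongs to $\mathcal L$. Under $P_n$, it is a.s. $\mathcal F_1$-measurable and equals $E_{P_n}[y+\int_0^2h\,dB\mid\mathcal F_{1+}]$. Both facts hold for elementary $h$ and pass to $L^2$ limits. Therefore $U\ge a_v$ a.s. Since $P_n(v=2\mid\mathcal F_1)=1_{A_n}/n$, it follows that
$$E_{P_n}[(a_2-U)^+1_{A_n}]=0. \tag{6}$$

For $g\in C_b(\Omega)$, the convergence $B^n\to W$ and the Riemann–Lebesgue lemma for periodic functions give
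$$E_{P_n}[g1_{A_n}]\to\tfrac12E_{P_\infty}g.$$
All these functionals are $1$-Lipschitz for $c$, so the convergence extends to $g\in\mathcal L$. Apply it to $g=(a_2-U)^+\in\mathcal L$. By (6), $U\ge a_2$ $P_\infty$-a.s., so $y=E_{P_\infty}U\ge a_2$. Thus
$$\Lambda(f)\ge a_2>(a_1+a_2)/2\ge\sup_{Q\in\mathbf P'}E_Qf.\qquad∎$$

## 7. Encoding sequences in the volatility

### The construction

Let $d=1$, $T=3$, $\Theta=[0,1]^{\mathbb N}$ and $I_k=(2^{-k},2^{1-k}]$ for $k\ge1$. Write $\mathbf 0,\mathbf 1\in\Theta$ for the constant sequences, and write $\rho>0$ if every $\rho_k>0$.

For $\theta,\rho\in\Theta$ and $\ell\in\{0,1\}$, let $P_{\theta,\ell,\rho}$ be the law of $\int\sigma\,dW$, where
$$\sigma^2=1+\theta_k\ \text{ on }I_k,\qquad\sigma^2=1\ \text{ on }(1,2],\qquad\sigma^2=1+\rho_k1_{\{\gamma=\ell\}}\ \text{ on }2+I_k.$$
Here $\gamma=1_{\{W_2>W_1\}}$, which on path space is $1_{\{B_2>B_1\}}$. For $\mu\in\mathfrak P(\Theta)$, put $P_{\mu,\ell,\rho}=\int P_{\theta,\ell,\rho}\,\mu(d\theta)$. By Doob's inequality, these laws depend continuously on their parameters. Their restrictions to $\mathcal F_2$ do not depend on $(\ell,\rho)$.

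For an interval $I$, let $q_j(I)$ be $|I|^{-1}$ times the sum of squared increments of $B$ over its partition into $2^j$ equal parts. Let $I$ be $I_k$ or $2+I_k$. Under $P_{\theta,\ell,\rho}$ and given $\gamma$, the variable $q_j(I)$ has mean $\sigma^2|_I$ and variance at most $2^{3-j}$. By Chebyshev's inequality and Borel–Cantelli, it is a.s. within $1/j$ of that mean for all large $j$.

Hence there are $\mathcal F_1$-measurable $\hat\theta_k:\Omega\to[0,1]$ with $\hat\theta_k=\theta_k$ a.s. under every $P_{\theta,\ell,\rho}$. Moreover, the $G_\delta$ set
$$G=\bigcap_k\bigcap_n\bigcup_{j\ge n}\{q_j(2+I_k)>1+1/j\}$$
satisfies $1_G=1_{\{\gamma=\ell\}}1_{\{\rho>0\}}$ a.s. under $P_{\theta,\ell,\rho}$.

*An explicit hedge.* Let $H^n$ be $2\hat\theta_n-1$ times the Brownian delta hedge of $\gamma$ on $(1,2)$. Under every mixture of the laws above, it is admissible from capital $1/2$ and has terminal wealth
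$$\xi_n=\hat\theta_n\gamma+(1-\hat\theta_n)(1-\gamma).$$
Its shortfall is
$$E_{P_{\mu,\ell,\rho}}(1_G-\xi_n)^+=\tfrac12\,1_{\{\rho>0\}}\int|\theta_n-\ell|\,d\mu. \tag{7}$$

*A bound for every hedge.* Suppose $H\in\mathcal A_x(P_{\theta,0,\mathbf 0})$ for all $\theta$, and write $X=X^{x,H}$. Define
$$\psi_\ell(\theta)=2E_{P_{\theta,0,\mathbf 0}}[(X_2\wedge1)1_{\{\gamma=\ell\}}]\in[0,1].$$
Since $X$ is a supermartingale,
$$\psi_0+\psi_1\le2x. \tag{8}$$

If $H$ is Borel, then $\psi_\ell$ is Borel. To see this, realize all the models using the same $W$, and regard $\theta\mapsto X_2$ as a map into $L^0$ of Wiener space. This map is continuous for elementary $H$. By the monotone class and truncation argument of Lemma 5, it is Borel for Borel $H$.

For general $H$, the function $\psi_\ell$ is universally measurable. Indeed, given $\mu$, replace $H$ by a $P_{\mu,0,\mathbf 0}$-indistinguishable Borel strategy, and apply the same argument on a Borel set of full $\mu$-measure.

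Suppose also that $H\in\mathcal A_x(P_{\mu,\ell,\rho})$ with $\rho>0$. Under this law, $(1-X)^+$ is a submartingale. Conditioning at time $2$ and applying Lemma 5(b) to $P_{\mu,0,\mathbf 0}$ gives
$$E_{P_{\mu,\ell,\rho}}(1_G-X_3)^+\ge E_{P_{\mu,\ell,\rho}}[1_{\{\gamma=\ell\}}(1-X_2)^+]=\tfrac12\int(1-\psi_\ell)\,d\mu. \tag{9}$$

### Proof of Theorem 4(b)

Let $\mathbf P$ consist of all $P_{\mu,\ell,\rho}$ such that
$$\int|\theta_n-\ell|\,d\mu\le1/k\quad\text{whenever }n\rho_k>1.$$
This is a closed condition on a compact parameter space, so $\mathbf P$ is compact. It contains every $P_{\theta,0,\mathbf 0}$. A pair $(\mu,\ell)$ satisfies the condition for some $\rho>0$ exactly when $\theta_n\to\ell$ in $\mu$-probability.

By (7) and dominated convergence, $E_R(1_G-\xi_n)^+\to0$ for every mixture $R$. If $Q\in\mathbf M$ and $Q\sim R$, then $E_Q\xi_n\le1/2$ and $E_Q(1_G-\xi_n)^+\to0$. So $Q(G)\le1/2$, and (R1) gives $\pi_R(1_G)\le1/2$.

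Apply Theorem 1 to indicators of compact subsets of $G$. By inner regularity, $\sup_{Q\in\mathbf Q}Q(G)\le1/2$. The law $P_{\mathbf 1,1,\mathbf 1}\in\mathbf P$ gives equality.

Now suppose that a Borel strategy superhedges $1_G$ from capital $x<1$. By (9), $\psi_\ell=1$ $\mu$-a.e. whenever $\theta_n\to\ell$ in $\mu$-probability. By (8), $\psi_0$ and $\psi_1$ are never both equal to $1$. The Borel function $1_{\{\psi_1=1\}}$ therefore equals $\ell$ $\mu$-a.e. for every such pair $(\mu,\ell)$. This contradicts (R4). ∎

### Proof of Theorem 3, (ii) ⇒ (i)

Let $\mathbf P$ consist of all $P_{\theta,0,\mathbf 0}$, together with all laws $\frac12(P_{\mu_1,1,\mathbf 1}+P_{\mu_0,0,\mathbf 1})$ for which
$$\int\theta_n\,d(\mu_1-\mu_0)=\tfrac12\quad\text{for all large }n. \tag{10}$$
This family is σ-compact. By (7), the shortfall of $H^n$ is zero under laws of the first kind. Under each law of the second kind, it equals $1/8$ for all large $n$. Dominated convergence gives $s(1_G,1/2)\le1/8$.

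By (ii), some $H\in\mathcal A_{1/2}(\mathbf P)$ has shortfall at most $1/8$ under every $P\in\mathbf P$. By absolute continuity, it is admissible under both components of each law of the second kind. Put $\psi=\psi_1$. By (8), $1-\psi_0\ge\psi$. Thus (9) gives, whenever (10) holds,
$$\tfrac18\ge\tfrac14\Big(1-\int\psi\,d(\mu_1-\mu_0)\Big),\qquad\text{that is,}\qquad\int\psi\,d(\mu_1-\mu_0)\ge\tfrac12.$$

Let $\lambda,\lambda'\in\mathfrak P(\Theta)$ have barycentres that agree in all but finitely many coordinates. Then $\mu_1=(\lambda+\delta_{\mathbf 1})/2$ and $\mu_0=(\lambda'+\delta_{\mathbf 0})/2$ satisfy (10). Hence
$$\int\psi\,d(\lambda-\lambda')+\psi(\mathbf 1)-\psi(\mathbf 0)\ge1.$$
Taking $\lambda=\lambda'$ gives $\psi(\mathbf 1)=1$ and $\psi(\mathbf 0)=0$. Exchanging $\lambda$ and $\lambda'$ then gives $\int\psi\,d\lambda=\int\psi\,d\lambda'$.

In particular, $\psi$ is unchanged when finitely many coordinates are altered, and
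$$\int\psi\,d\lambda=\psi\Big(\int\theta\,d\lambda\Big)\quad\text{for every }\lambda\in\mathfrak P(\Theta).$$
So $\psi$ is affine and extends to a positive linear functional on $\ell^\infty$. The extension maps $\mathbf 1$ to $1$ and vanishes on finitely supported sequences, so it lies between $\liminf$ and $\limsup$. Since $\psi$ is universally measurable, the extension is a medial limit. ∎
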